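# Polytopal models for all iterated loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams built the loop space of a simplicial complex from cubes, and Baues built the double loop space from permutohedra. We continue this sequence to all $n$. For an $n$-connected complex $X$ we construct an explicit model of $\Omega^nX$ with one convex polytope for each basis element of the $n$-fold cobar construction. We also give a closed formula for a differential on that basis which computes $H_*(\Omega^nX;\mathbb Z)$. The method comes from the biassociahedra of Saneblidze and Umble: faces are first attached along diagonals, and the diagonals are then displaced.

## 1. Introduction

### The problem and previous results

Adams's cobar construction [Ad] is the chain complex of a model of $\Omega X$ with one cube for each word in the simplices of $X$. Baues [Ba] set out to iterate this geometry and obtain small, explicit combinatorial models of $\Omega^nX$. The best results known to me are the following.

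- Milgram [Mi] gave polytopal models for all $n$ when $X$ is an $n$-fold suspension.
- For general $X$, Baues [Ba] reached $n=2$. His permutohedral model was developed further in [KS], and [SU1] equipped it with a diagonal.
- Billera, Kapranov and Sturmfels [BKS] proved Baues's conjecture that the proper cellular strings of a generically directed polytope form a homotopy sphere. Billera and Sturmfels [BS2] obtained cubes and permutohedra as iterated fiber polytopes of a simplex. Neither result gives a model for $n\ge3$, and [DLPS, Introduction] describes Baues's program as still to be pursued.
- Algebraically, the (co)bar construction can be iterated by recursive lifting or perturbation arguments [Sm, RS, Fr]; see also [MR]. These give chain complexes, but no spaces glued from polytopes.

### Results

Let $K$ be a countable simplicial complex whose vertices are distinct integers. Let $L\neq\emptyset$ be a subcomplex containing the $n$-skeleton, and put $X=K/L$. Every countable $n$-connected CW complex has this form up to homotopy, with $K$ finite if the complex is finite (§6).

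A *$0$-fold word* is a simplex of $K$ not in $L$, and its degree is its dimension. A *$(j+1)$-fold word* is a nonempty sequence $(e_1,\dots,e_k)$ of $j$-fold words, and its degree is $\sum(\deg e_i-1)$. The $n$-fold words, together with one element of degree $0$, form the standard basis of the $n$-fold cobar construction on the cellular chains of $X$. If $K$ is finite, there are finitely many in each degree.

**Theorem A.** *For every $n\ge1$, the space $Z_n$ constructed in §2 is homotopy equivalent to $\Omega^nX$. It is built by successively attaching convex polytopes, one of dimension $\deg e$ for each basis element $e$. These polytopes arise from the simplices of $K$ by $n$ rounds of taking monotone path polytopes and products. Each proper face is attached to a single earlier cell by an explicit map of face posets.*

**Theorem B.** *Formula (6) of §5 defines a differential on the $n$-fold cobar basis whose homology is $H_*(\Omega^nX;\mathbb Z)$. Each coefficient is a signed count of sequences of faces that satisfy explicit linear conditions.*

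Theorem A is new for all $n\ge3$. In Theorem B, the existence of some such differential was known, and the closed formula is new.

The barycentric subdivision of $Z_n$ is a simplicial set. The polytopes themselves need not form a CW structure, because a face may be attached to an earlier cell of larger dimension. Cellular approximation gives an equivalent CW complex with the same cells, and Theorem B makes such a correction explicit on chains.

### The idea

A face of a biassociahedron [SU2] involves several copies of one polytope, and the full product of these copies has too large a dimension. Saneblidze and Umble proceed in two steps. They begin with a combinatorial join of permutohedra, in which the copies are constrained to be equal. They then replace this thin diagonal by an iterated cellular diagonal.

The same excess of dimension appears when one iterates Baues's construction (Example 3). We use the same two steps, and postpone the second until the end. Thin diagonals are linear maps of normal fans, so they compose strictly and survive any number of loopings. Only after the last looping do we displace them.

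## 2. The construction

### 2.1. Framed complexes

Faces of polytopes are nonempty. For a polytope $P$, let $V_P$ be the space of affine functions on $P$ modulo constants. For $w\in V_P$, let $P^w$ be the face on which $w$ is maximal. The normal cone $N(F)=\{w:P^w=F\}$ spans the kernel of the restriction $V_P\to V_F$, $w\mapsto w|F$. For small $\varepsilon>0$,

$$(P^w)^u=P^{w+\varepsilon u}.\tag{1}$$

An *$r$-frame* on $P$ is a list $v_1,\dots,v_r\in V_P$. Faces inherit frames by restriction. Frames are also used in [KV, LMP], but here we impose no genericity.

A *fan map* from $P$ to $Q$ is a frame-preserving linear map $f:V_P\to V_Q$ such that $Q^{f(w)}$ depends only on $F=P^w$. We denote this face of $Q$ by $f(F)$. The linear map need not be surjective: the diagonal $V_P\to V_{P\times P}$ is an example.

Since $f(N(F))\subseteq N(f(F))$, there is an induced map $f_F:V_F\to V_{f(F)}$. By (1),

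$$f(F^u)=f(F)^{f_F(u)}.\tag{2}$$

Thus $f_F$ is a fan map, and $F\mapsto f(F)$ preserves inclusions.

**Definition.** An *$r$-complex* $Y$ is a set of cells. Each cell $e$ has a rank in $\mathbb N$ and an $r$-framed polytope $P_e$; we write $V_e=V_{P_e}$. Each face $F$ of $P_e$ has an associated cell $e[F]$ and a fan map $f_{e,F}$ from $F$ to $P_{e[F]}$. We require:

- **(C1)** $e[P_e]=e$ and $f_{e,P_e}=\mathrm{id}$. If $F$ is proper, then $e[F]$ has smaller rank than $e$.
- **(C2)** If $G\subseteq F$, $e'=e[F]$ and $G'=f_{e,F}(G)$, then $e[G]=e'[G']$ and $f_{e,G}=f_{e',G'}\circ(f_{e,F})_G$.

Let $\operatorname{sd}P$ be the nerve of the face poset of $P$. Gluing the $\operatorname{sd}P_e$ along the maps $f_{e,F}$ gives a simplicial set $\operatorname{sd}Y$. Its $m$-simplices are the pairs consisting of a cell $e$ and a chain $F_0\subseteq\dots\subseteq F_m=P_e$. Its realization $|Y|$ is obtained by attaching the balls $P_e$ in order of rank.

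Call $Y$ *reduced* if it has a cell $*$ whose polytope is a point, and every other cell has dimension greater than $r$ and a linearly independent frame.

The pair $(K,L)$ gives a reduced $n$-complex $Y(K,L)$ with realization $X$. Its cells are $*$ and the simplices outside $L$, ranked by dimension. Faces in $L$ go to $*$ by the zero map, and other faces go to themselves by the identity. The function $v_j$ takes the value $a^j$ at the vertex $a$. These frames are independent by the Vandermonde determinant.

### 2.2. Strings

Let $r\geq1$ and regard $v=v_1$ as a height function. A face is *level* if $v$ is constant on it. A *string* in $P$ is a sequence of faces

$$G_0,F_1,G_1,\dots,F_k,G_k\qquad(k\ge0)$$

in which each $G_i$ is level, and each $F_i$ is non-level with bottom face $G_{i-1}$ and top face $G_i$. Write $S\le S'$ if the two strings cover the same interval of heights and $\bigcup S\subseteq\bigcup S'$.

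For $w\in V_P$, the faces $P^{w+tv}$, listed as $t$ increases through $\mathbb R$, form a string $s_P(w)$. Such strings are called *coherent*. Each non-level face of $s_P(w)$ occurs for exactly one $t$. The union of $s_P(w)$ meets each horizontal slice $P_h$ in $(P_h)^w$. We call $s_P(0)$ the *trivial* string.

A fan map acts on strings: apply it to every face and delete repetitions. By (2) the result is a string, and

$$f(s_F(w))=s_{f(F)}(f_F(w)).\tag{3}$$

For non-level $P$, the *monotone path polytope* is the Minkowski integral $\Sigma P=\int P_h\,dh$. We use the theorem of Billera and Sturmfels [BS1], which needs no genericity. It says that $\Sigma P$ is a polytope of dimension $\dim P-1$, and that $(\Sigma P)^w\leftrightarrow s_P(w)$ is an isomorphism from its face poset to the poset of coherent strings. We identify these two posets.

We have $V_{\Sigma P}=V_P/\mathbb Rv$, and we frame $\Sigma P$ by $v_2,\dots,v_r$. If the coherent string $S$ has non-level faces $F_1,\dots,F_k$, then integrating over slices and using (1) gives

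$$S=\Sigma F_1+\dots+\Sigma F_k,\qquad S^u=s_{F_1}(u)\cdots s_{F_k}(u).\tag{4}$$

The last expression is a concatenation of strings. In particular, there are restriction maps $V_S\to V_{\Sigma F_i}$, and they are fan maps. The Minkowski sum in (4) need not be direct.

### 2.3. Looping

Let $Y$ be a reduced $r$-complex with $r\ge1$. Define $\Lambda Y$ as follows.

**Cells.** The cells are the words $(e_1,\dots,e_k)$ in the cells of $Y$ other than $*$. The empty word is the new $*$. The polytope of a word is
$$\Sigma P_{e_1}\times\dots\times\Sigma P_{e_k},$$
framed by the diagonal vectors $(v_j,\dots,v_j)$ for $2\le j\le r$.

**Faces.** A face is a tuple $(S_1,\dots,S_k)$ of coherent strings. Let $F_{i1},F_{i2},\dots$ be the non-level faces of $S_i$. The associated cell is the word
$$\big(e_1[F_{11}],\ e_1[F_{12}],\ \dots,\ e_2[F_{21}],\ \dots\big)$$
with all letters $*$ deleted. The associated linear map is
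$$(w_i)_i\longmapsto\big(f_{e_i,F_{ij}}(w_i|F_{ij})\bmod v_1\big)_{i,j}.\tag{5}$$

**Ranks.** Put $\rho(*)=0$. For $e\ne *$, define recursively $\rho(e)=1+\max\sum_j\rho(e[F_j])$. Here the maximum runs over the nontrivial coherent strings of $P_e$, and the $F_j$ are their non-level faces. A word has rank $\sum\rho(e_i)$.

**Lemma 1.** *$\Lambda Y$ is a reduced $(r-1)$-complex.*

*Proof.* The map (5) preserves frames, and it is a fan map by (3) and (4). Condition (C1) holds by the choice of $\rho$. A nonempty word has dimension at least $r$, and its frame is already independent on the first factor.

It suffices to check (C2) for a one-letter word $(e)$. Let $S'\le S$ be coherent strings of $P_e$. Let $F$ be a non-level face of $S$, and put $f=f_{e,F}$. The part of $S'$ in $F$ is some $s_F(u)$. Let $G$ run through its non-level faces.

The face $S'$ contributes the letters $e[G]$. Its image under (5) contributes the letters $e[F][f(G)]$, in the same order, for those $G$ with $f(G)$ non-level. These faces $f(G)$ are distinct, since they occur for distinct values of $t$.

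By (C2) for $Y$, we have $e[F][f(G)]=e[G]$, and the corresponding components of (5) agree. If $f(G)$ is level, then $v_1=0$ on the cell $e[G]$. That cell is therefore $*$ and is deleted. ∎

We define
$$Z_n=|\Lambda^nY(K,L)|.$$
Its cells are as described in Theorem A. That theorem follows by applying the next result $n$ times.

**Theorem 2.** *If $Y$ is a reduced $r$-complex with $r\ge1$, then $|\Lambda Y|\simeq\Omega|Y|$.*

For $n=1$ and $n=2$ the cells of $Z_n$ are combinatorially cubes and products of permutohedra, as in the models of Adams and Baues; compare [BS2]. The following phenomenon appears at the next stage.

**Example 3.** Let $P$ be a hexagon, and let $s_P(w)$ have three edges $F_1,F_2,F_3$. In $P\times P$, the string of $(w,w)$ has the three squares $F_i\times F_i$. It is a proper face of the $3$-polytope $\Sigma(P\times P)$, yet $\prod_i\Sigma(F_i\times F_i)$ is a $3$-cube. So this face cannot be identified with the product. Restriction sends it to a generalized diagonal inside the product.

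## 3. A comparison lemma

Let $\mathcal P$ be the category of $r$-framed polytopes in the spaces $\mathbb R^d$. A morphism $P\to Q$ is a pair $(G,f)$, where $G$ is a face of $Q$ and $f$ is a fan map from $P$ to $G$. Composition is $(H,g)(G,f)=(g(G),g_Gf)$.

Identify $P$ with the presheaf it represents. Let $\partial P\subset P$ consist of the morphisms $(G,f)$ with $G\ne P$. This presheaf is the colimit of the proper faces of $P$.

A complex $Y$ defines a presheaf, by gluing the $P_e$ along the $f_{e,F}$. By (C2), every element of this presheaf has a unique representative that is a fan map to some $P_e$. Thus $Y$ is built from the empty presheaf by successive *cell attachments*, meaning pushouts along coproducts of the inclusions $\partial P_e\to P_e$. The presheaves $P$ and $\partial P$ are themselves complexes, whose cells are faces of $P$.

Let $T$ be a functor from presheaves to simplicial sets, or to nonnegatively graded chain complexes. Call $T$ *cellular* if it preserves coproducts and sequential colimits and takes cell attachments of complexes to homotopy pushouts. The colimit-preserving extension of $\operatorname{sd}$ is cellular.

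**Lemma 4.** *Let $T$ be cellular.*

1. *The map $\operatorname{hocolim}_{F\subsetneq P}T(F)\to T(\partial P)$ is a weak equivalence.*
2. *If $T$ is simplicial and every $T(P)$ is weakly contractible, then $T(Y)\simeq\operatorname{sd}Y$ for every complex $Y$.*
3. *If $T$ is chain-valued and there are natural quasi-isomorphisms $T(P)\to\mathbb Z$, then $H_*T(Y)\cong H_*(|Y|;\mathbb Z)$.*

*Proof.* Let $\widetilde T(Y)=\operatorname{hocolim}_{P\to Y}T(P)$ be the Bousfield–Kan homotopy colimit over the category of elements of $Y$. Its $k$th simplicial term is
$$\coprod_{P_0\to\dots\to P_k}\ \coprod_{Y(P_k)}T(P_0).$$
Hence $\widetilde T$ preserves colimits and monomorphisms, so it is cellular.

The natural map $\widetilde T(Y)\to T(Y)$ is a weak equivalence for $Y=P$, because the category of elements then has a terminal object. All cells of $\partial P$ have dimension less than $\dim P$. The gluing lemma and induction on $d$ therefore show that the map is a weak equivalence for complexes with cells of dimension at most $d$. This covers every $\partial P$, so a further application of the gluing lemma covers every complex.

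Under the hypothesis of (2), $\widetilde T(Y)$ is equivalent to the nerve of the category of elements. Under the hypothesis of (3), it is equivalent to the chains on that nerve. Taking $T=\operatorname{sd}$ identifies the nerve with $\operatorname{sd}Y$ up to weak equivalence. This proves (2) and (3).

For (1), apply the same induction to $\operatorname{hocolim}_{F\in A}T(F)\to T(A)$ for subcomplexes $A\subseteq\partial P$, adding one face at a time. ∎

## 4. Proof of Theorem 2

For a simplicial object $\mathcal C$ in small categories, let $B\mathcal C$ be the diagonal of its degreewise nerve. We use three standard facts.

- A directed graph includes into the nerve of its free category by a weak equivalence [DK].
- A degreewise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals.
- A connected simplicial monoid $M$ satisfies $|M|\simeq\Omega|BM|$.

### 4.1. The category of strings

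For $P\in\mathcal P$ define a category $\mathcal D(P)_m$. Its objects are chains $G^0\subseteq\dots\subseteq G^m$ of level faces. Its morphisms are chains of strings $S_0\le\dots\le S_m$ with the following property: for each non-level face $F$ of $S_m$, the part of each $S_j$ over the heights of $F$ is a coherent string of $F$. Source and target are given by the first and last faces. Composition is concatenation.

Every face of $S_j$ lies in a single face of $S_m$. So a morphism can be cut, uniquely, at the heights of the level faces of $S_m$. It follows that $\mathcal D(P)_m$ is the free category on a graph. The edges of this graph, which we call *generators*, are the chains of faces $S_0\le\dots\le S_m=\Sigma F$, where $F$ is a non-level face of $P$.

Suppose that $s_F(w)\le S$ and that $F'$ is a non-level face of $S$. The part of $s_F(w)$ over the heights of $F'$ lies in $F'$ and maximizes $w$ on each slice. It therefore equals $s_{F'}(w)$. Consequently, deleting or repeating terms of a chain preserves the defining property, and $\mathcal D(P)$ is a simplicial object in categories.

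By (3), $\mathcal D$ is a functor on $\mathcal P$. Extend it to presheaves by colimits.

**Lemma 5.** *The functor $B\mathcal D$ is cellular. If $Y$ is reduced, then $\mathcal D(Y)$ is a simplicial monoid whose underlying simplicial set is $\operatorname{sd}\Lambda Y$.*

*Proof.* Each object or generator of $\mathcal D(P)_m$ belongs to a unique smallest face of $P$. Hence $\mathcal D(\partial P)_m\to\mathcal D(P)_m$ is the functor of free categories induced by an inclusion of graphs.

A cell attachment therefore freely adjoins objects and generators. By induction, $\mathcal D(Y)_m$ is free for every complex $Y$. By the first standard fact, the effect of an attachment on nerves is, up to weak equivalence, to attach the corresponding vertices and edges. So the square of nerves is a homotopy pushout in each degree $m$, and the same holds on diagonals. Coproducts and sequential colimits are preserved by both $\mathcal D$ and $B$.

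Now let $Y$ be reduced. Its only level cell is $*$, so $\mathcal D(Y)_m$ has one object. It is the free monoid on the pairs $(e,\ S_0\le\dots\le S_m=\Sigma P_e)$ with $e\ne*$. A word in these pairs is exactly an $m$-simplex of $\operatorname{sd}\Lambda Y$.

A simplicial operator may turn a generator into a chain ending in a nontrivial string $S$. In $\mathcal D(Y)$, that chain is cut into its parts in the non-level faces $F$ of $S$, and each part is identified with its image under $f_{e,F}$. Parts that go to $*$ become the identity. This is the face rule (5), so the simplicial structures agree. ∎

### 4.2. Contractibility

**Lemma 6.** *$B\mathcal D(P)$ is weakly contractible for every $P$.*

*Proof.* We use induction on $d=\dim P$. If $P$ is level, all morphisms are identities and $B\mathcal D(P)=\operatorname{sd}P$. So assume that $P$ is not level. By induction and Lemma 4(1),
$$B\mathcal D(\partial P)\simeq S^{d-1}.$$

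Put $E=\operatorname{sd}\Sigma P$, a ball of dimension $d-1$. The category $\mathcal D(P)_m$ is obtained from $\mathcal D(\partial P)_m$ by adjoining one generator for each $m$-simplex of $E$ not in $\partial E$. No objects are added. By the first two standard facts, $B\mathcal D(P)$ is equivalent to the space obtained by attaching the $d$-ball $E\times\Delta^1$ along the natural map
$$\alpha:\partial(E\times\Delta^1)\longrightarrow B\mathcal D(\partial P).$$
For $d=1$ this joins two points by an interval. For $d\ge2$ it suffices to show that $\alpha$ has degree $\pm1$.

At most two facets of $P$ are level, so we can choose a non-level facet $F$. Its normal cone is a ray. Hence *exactly one* coherent string $S$ of $P$ contains $F$ as a term.

The string $S$ is a proper face of $\Sigma P$, and by (4) it has the $(d-2)$-dimensional Minkowski summand $\Sigma F$. Thus $S$ is a facet of $\Sigma P$, and the fan map $V_S\to V_{\Sigma F}$ is a linear isomorphism. Under it, the normal fan of $S$ subdivides that of $\Sigma F$. The induced map on posets of proper faces is the carrier map of a subdivision of a sphere, so it is a homotopy equivalence.

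Let $W=\operatorname{sd}\Sigma F/\operatorname{sd}\partial\Sigma F\simeq S^{d-2}$. For $d=2$ this means a point with a disjoint base point. By the previous paragraph, the composite
$$\beta:\partial E\longrightarrow\operatorname{sd}S/\operatorname{sd}\partial S\longrightarrow W$$
is a homotopy equivalence. Here the first map collapses the complement of the interior of $S$.

Let $JW$ be the free simplicial monoid on the pointed simplicial set $W$. Define $c:\mathcal D(\partial P)\to JW$ by sending each generator that ends in $\Sigma F$ to the corresponding simplex of $W$, and every other generator to the identity. This commutes with the simplicial operators, because no other proper face of $P$ contains $F$.

By the first two standard facts, the inclusion $W\wedge S^1\to BJW$ is a weak equivalence. Since only $S$ contains $F$, the composite $Bc\circ\alpha$ is $\beta\times\mathrm{id}$ on $\partial E\times\Delta^1$, followed by the projection to $W\wedge S^1$. It is constant on $E\times\partial\Delta^1$. It therefore has degree $\pm1$. Degrees multiply, so $\alpha$ has degree $\pm1$. ∎

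*Proof of Theorem 2.* Lemmas 4, 5 and 6 give $B\mathcal D(Y)\simeq\operatorname{sd}Y$. The monoid $\mathcal D(Y)=\operatorname{sd}\Lambda Y$ is connected, since it is built from a point by attaching balls of positive dimension. Hence
$$|\Lambda Y|\simeq\Omega|B\mathcal D(Y)|\simeq\Omega|Y|.\qquad∎$$

This completes the proof of Theorem A.

## 5. Displacing the diagonals

### 5.1. The formula

Let $Y$ be any complex with countably many cells. Orient each $V_e$, and choose $\xi_e\in V_e$, nonzero whenever $V_e\neq0$.

Let $e_0$ be a cell of dimension $m$. A *route* from $e_0$ is a sequence $F_0,\dots,F_{k-1}$, with $k\ge1$, where $F_j$ is a proper face of $P_{e_j}$ and $e_{j+1}=e_j[F_j]$. There are finitely many routes from $e_0$, since ranks decrease. A route determines polyhedral cones
$$C_0=V_{e_0},\qquad B_{j+1}=f_{e_j,F_j}(C_j|F_j),\qquad C_{j+1}=B_{j+1}+\mathbb R_{\ge0}\,\xi_{e_{j+1}}.$$

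We take the vectors $\xi_e$ to be *generic*: along every route, $\xi_{e_j}$ lies in no proper subspace spanned by a face of $B_j$, including $B_j$ itself. The cone $B_j$ does not depend on $\xi_{e_j}$, and there are countably many routes. So independent Gaussian vectors are generic almost surely.

Call the route *rigid* if:

1. for $0\le j<k$, the cone $C_j$ meets $N(F_j)$, $\dim C_j=m$, and $\dim B_{j+1}=m-1$;
2. $\dim V_{e_k}=m-1$ and $-\xi_{e_k}\in B_k$.

For a rigid route, a vector $z_j\in C_j\cap N(F_j)$ spans the kernel of $\operatorname{span}C_j\to\operatorname{span}B_{j+1}$. Starting from $C_0$, orient the cones successively by the rules
$$\operatorname{or}(C_j)=z_j\wedge\operatorname{or}(B_{j+1})\quad(0\le j<k),\qquad \operatorname{or}(C_j)=\xi_{e_j}\wedge\operatorname{or}(B_j)\quad(0<j<k).$$
The *sign* of the route compares the orientation of $B_k$ with that of $V_{e_k}$. Put

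$$d\,e_0=\sum_{\text{rigid routes from }e_0}\operatorname{sign}(F_0,\dots,F_{k-1})\;e_k.\tag{6}$$

**Theorem 7.** *The operator $d$ satisfies $d^2=0$, and its homology on the free abelian group generated by the cells of $Y$ is $H_*(|Y|;\mathbb Z)$.*

Theorem B is the case $Y=\Lambda^nY(K,L)$.

Routes of length one give the usual cellular boundary. To interpret longer routes, suppose that $B_1$ is the diagonal in $V_{Q\times\dots\times Q}$. The steps with $z_1\notin B_1$ select faces whose normal cones meet the displaced diagonal $\xi_{e_1}+B_1$ in one point. This is the displacement rule of Fulton and Sturmfels [FS]. For two copies of a permutohedron and a suitable displacement, it gives the Saneblidze–Umble diagonal [DLPS]. The steps with $z_1\in B_1$ correct for the mismatch between the displacements chosen on different cells.

### 5.2. Conical chains

For a finite-dimensional real vector space $V$, let $A_m(V)$ be the group generated by oriented $m$-dimensional convex polyhedral cones in $V$. The relations say that a cone is the sum of the pieces of any subdivision, and that reversing orientation changes the sign.

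With the usual boundary $\partial$, this is the direct limit of the cellular Borel–Moore complexes of the complete fans in $V$. Its homology is $\mathbb Z$, generated by the fundamental class $[V]$.

A linear map sends a cone to its image if the dimension is preserved, and to $0$ otherwise. This makes the graded group $A(V)$ functorial in $V$, although these maps need not commute with $\partial$.

For a list $u=(u_1,\dots,u_m)$, let $[u]$ be the oriented cone it generates, or $0$ if the list is dependent. Let $u^{(i)}$ be the list with $u_i$ omitted. If the $u_i$ are nonzero and lie in a pointed polyhedral cone, then

$$\partial[u]=\sum_i(-1)^{i-1}[u^{(i)}].\tag{7}$$

Indeed, after rescaling, the $u_i$ lie in an affine hyperplane that misses $0$. Then (7) is the boundary formula for a possibly degenerate affine simplex.

For a polytope $P$, put $\mathcal A(P)=\bigoplus_{F\subseteq P}A(V_F)$. For an $m$-dimensional cone $C\subseteq V_F$, define
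$$\delta C=\sum_G C|G.$$
The sum is over the proper faces $G$ of $F$ such that $C$ contains a vector $z\in N(G)$ and $\dim(C|G)=m-1$. We orient each term by $\operatorname{or}(C)=z\wedge\operatorname{or}(C|G)$.

The ray through $z$ is determined by $G$ and $\operatorname{span}C$. The cone $C|G$ is the tangent cone of $C$ at $z$, modulo $\mathbb Rz$. Tangent cones are additive under subdivision, so $\delta$ is well defined. Put $D=\partial-\delta$.

**Lemma 8.** *$(\mathcal A(P),D)$ is a chain complex, functorial on $\mathcal P$, with a natural quasi-isomorphism to $\mathbb Z$.*

*Proof.* Call a list $u$ in $V_F$ *compatible* if its entries are all maximized at a common vertex of $F$. Subdividing by the normal fan shows that compatible lists generate $A(V_F)$. We claim that for a compatible list

$$D[u]_F=\sum_i(-1)^{i-1}\Big([u^{(i)}]_F-[u^{(i)}]_{F^{u_i}}\Big),\tag{8}$$

where a subscript indicates restriction to that face. There are three cases.

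*The list is independent.* Suppose that $z=\sum c_iu_i\in N(G)$ with $c_i\geq0$. By compatibility, $G=\bigcap_{c_i>0}F^{u_i}$. So each $u_i$ with $c_i>0$ restricts to zero on $G$. If $G$ contributes to $\delta$, there is exactly one such $i$, and $G=F^{u_i}$. Conversely, each nonzero term $[u^{(i)}]_{F^{u_i}}$ contributes, with sign $(-1)^{i-1}$. Together with (7), this gives (8).

*Some $u_i$ is zero.* The two parts of the $i$th summand cancel. All other terms on both sides vanish.

*The entries are nonzero but dependent.* The left side is zero. The terms on $F$ sum to zero by (7), since closed normal cones are pointed. Restriction to $F^{u_i}$ kills $u_i$, so the restricted list has rank at most $m-2$. The remaining terms therefore vanish.

This proves (8). For a compatible list we have $(F^{u_i})^{u_j}=F^{u_i}\cap F^{u_j}$, and the restricted lists are again compatible. So (8) is a cubical boundary formula, and $D^2=0$.

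A morphism of $\mathcal P$ acts on the summand $A(V_F)$ through $f_F$. It preserves compatible lists, and by (2) it commutes with (8). This gives functoriality.

Finally, the classes $[V_F]$ span a subcomplex, which is the cellular chain complex of $P$ up to an overall sign. Filtering by $\dim F$ shows that its inclusion is a quasi-isomorphism. Hence the natural augmentation, which sends every zero-dimensional cone to $1$, is a quasi-isomorphism. ∎

Extend $\mathcal A$ to presheaves by colimits. It is cellular, because $\mathcal A(\partial P)\to\mathcal A(P)$ is injective. By Lemma 4(3), the complex
$$\mathcal A(Y)=\bigoplus_eA(V_e),\qquad D=\partial-\delta,$$
computes $H_*(|Y|;\mathbb Z)$. In this complex each term $C|G$ of $\delta C$ is replaced by its image under $f_{e,G}$. In particular, $\delta$ lowers rank.

### 5.3. Displacement as a contraction

Fix $0\neq\xi\in V$ and define two operators on $A(V)$.

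- If $\xi\notin\operatorname{span}C$, put $hC=C+\mathbb R_{\ge0}\xi$, oriented with $\xi$ first. Otherwise put $hC=0$.
- If $-\xi\in C$, put $\Pi C=C+\mathbb R\xi$, oriented as $C$. This is the tangent cone at $-\xi$. Otherwise put $\Pi C=0$.

Both respect subdivision. Let $\iota:\mathbb Z[V]\to A(V)$ be the inclusion of the multiples of the fundamental class.

**Lemma 9.** *There are a chain map $p:A(V)\to\mathbb Z[V]$ and a homotopy $H$ with $p\iota=1$ and $\partial H+H\partial=1-\iota p$. They can be chosen in the form $p=p'\Pi$ and $H=h+H'\Pi$, where $p'[V]=[V]$.*

*Proof.* We first show that $\partial h+h\partial=1-\Pi$. By subdivision, it suffices to treat simplicial cones $C=[u]$ that either miss $-\xi$ or have $u_1=-\xi$.

In the first case $C+\mathbb R_{\ge0}\xi$ is pointed, and the identity is (7) for the list $(\xi,u_1,\dots,u_m)$. In the second case $hC=0$ and
$$C-h\partial C=[-\xi,u_2,\dots,u_m]-[\xi,u_2,\dots,u_m]=\Pi C.$$

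Thus $\Pi$ is a chain map. It retracts $A(V)$ onto the subcomplex spanned by the cones invariant under $\mathbb R\xi$, which is $A(V/\mathbb R\xi)$ shifted by one degree. By induction on dimension, starting from the trivial case of the zero space, this subcomplex has maps $p'$ and $H'$ with $p'\iota=1$ and $\partial H'+H'\partial=1-\iota p'$. The stated $p$ and $H$ then satisfy
$$\partial H+H\partial=(1-\Pi)+(1-\iota p')\Pi=1-\iota p.\qquad∎$$

*Proof of Theorem 7.* Apply Lemma 9 to each $(V_e,\xi_e)$. When $V_e=0$, take $p=1$ and $H=0$. The operator $\delta H$ lowers rank, so it is locally nilpotent.

We use the perturbation lemma in the form that needs no side conditions [Cr]. It says that after $\partial$ is perturbed to $\partial-\delta$, the operator
$$-\sum_{j\ge0}p(\delta H)^j\delta\iota$$
is a differential on $\bigoplus_e\mathbb Z[V_e]$, and that the resulting complex is quasi-isomorphic to $(\mathcal A(Y),D)$. The overall sign does not affect homology, so it remains to identify the sum with (6).

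Start with $\iota e_0=C_0$. The terms of $\delta C_j$ are the cones $B_{j+1}$ for the faces $F_j$ allowed by condition 1, with the orientations of §5.1. Each resulting cone $B_j\subseteq V_{e_j}$ has dimension $m-1$, and there are two cases.

- If $\dim V_{e_j}>m-1$, genericity gives $\xi_{e_j}\notin\operatorname{span}B_j$. Hence $\Pi B_j=0$, $pB_j=0$ and $HB_j=hB_j=C_j$. The route continues.
- If $\dim V_{e_j}=m-1$, then $HB_j=0$ for degree reasons, and the route ends. By genericity, $-\xi_{e_j}$ is not on the boundary of $B_j$. So $pB_j=\pm[V_{e_j}]$ if $-\xi_{e_j}\in B_j$, with the sign given by the orientations, and $pB_j=0$ otherwise.

The surviving terms are exactly the rigid routes, with their signs. ∎

**Example.** Take $K=\Delta^3$ with top simplex $\sigma$, $L=\partial\Delta^3$ and $n=2$. The cell $b=((\sigma,\sigma))$ is a three-dimensional permutohedron. Two opposite squares are attached to the unique $2$-cell $a=((\sigma),(\sigma))$, by maps that differ by exchanging the two factors. The other facets go to cells of lower dimension. Thus $db=\pm2a$, in agreement with $H_2(\Omega^2S^3;\mathbb Z)=\mathbb Z/2$.

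## 6. Presenting an $n$-connected space

**Proposition 10.** *Let $X$ be a countable $n$-connected CW complex, $n\ge1$. Then $X\simeq K/L$ for a pair $(K,L)$ as in §1. If $X$ is finite, $K$ can be chosen finite.*

*Proof.* By cell trading, we may assume that $X$ has one vertex and that all its other cells have dimension greater than $n$. This preserves countability and finiteness.

We build $K\simeq X$ one cell at a time. We also maintain an acyclic matching, in the sense of discrete Morse theory [Fo], whose unmatched simplices are one vertex and some simplices of dimension greater than $n$.

To add an $m$-cell, represent its attaching map by a simplicial map from an iterated barycentric subdivision of $\partial\Delta^m$. Adjoin the simplicial mapping cylinder. It collapses onto the complex already built, so all its new simplices can be matched. Then cone off the free end. That end is a shellable sphere, and a shelling matches all the new simplices of the cone except one $m$-simplex.

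Let $L$ consist of the $n$-skeleton and the $(n+1)$-simplices that are matched with $n$-simplices. At each finite stage, the matching restricts to $L$ and leaves only one vertex unmatched. Hence $L$ is contractible, and $K/L\simeq K\simeq X$. ∎
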